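\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amsfonts,amssymb,dsfont,mathtools,esint}
\usepackage[hmargin=2.5cm,vmargin=2.5cm]{geometry}
\usepackage[colorlinks,linkcolor={blue},citecolor={red}]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{sion}{Sion's minimax theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Lat}{\mathbb{L}}
\newcommand{\1}{\mathds{1}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}^{\rm rHF}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
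\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title[Ground states of encapsulated materials by a minimax argument]
{Reduced Hartree--Fock ground states of encapsulated quasi-periodic materials by a minimax argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Canc\`es, Gontier and Perrin-Roussel on the reduced Hartree--Fock model for a quasi-periodic two-dimensional material placed between two electrodes: ground states exist, have a common bounded density, and solve the self-consistent equation. We take a saddle point of a Lagrangian in which the input density and the Fermi level are confined to a box, and check that the confinement is inactive. All the conclusions follow from this saddle point, and only bounded potentials occur.
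\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Two atomic layers stacked with a generic twist form a structure with no period. Such moir\'e materials have been studied intensively since the prediction of flat bands in twisted bilayer graphene~\cite{BM11} and the observation of superconductivity in this system~\cite{Cao18}. In experiments, the sample is enclosed in an insulator and placed between two metallic gates, which control the number of electrons and screen their interaction.

\medskip

The reduced Hartree--Fock (rHF) model is the Kohn--Sham model without exchange and correlation. It has been analyzed for atoms~\cite{Sol91}, perfect crystals~\cite{CLL01} and crystals with local defects~\cite{CDL08}. Canc\`es, Lahbabi and Lewin~\cite{CLL13} treated disordered crystals. Building on their work, Canc\`es, Gontier and Perrin-Roussel~\cite{CGP26} introduced an rHF model for encapsulated quasi-periodic materials. Their main theorem states that a ground state exists for every positive number of electrons per unit area, that the ground-state density is unique and bounded, and that every ground state fills the spectrum of its own mean-field Hamiltonian up to a Fermi level.

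\medskip

The proof in~\cite{CGP26}, the only one we know of, follows the direct method. It passes to the limit in a minimizing sequence, using non-commutative $L^p$ spaces and a stationary Lieb--Thirring inequality. The resulting density is at first only known to be in $L^{5/3}$ of the configuration space. Its potential is therefore studied in mixed Lebesgue spaces, and the Euler--Lagrange equation is derived for a Schr\"odinger operator with a locally integrable potential. The Fermi level comes from a separate convexity argument, and the boundedness of the density is obtained last.

\medskip

In this article, we prove the same theorem, under the same assumptions, by imposing the bound at the start. We use a Lagrangian $\cL(\gamma;\sigma,\mu)$ which depends on a density matrix $\gamma$, an \emph{input density} $\sigma$ and a chemical potential $\mu$, and we restrict it to
\[
0\le\gamma\le1,\qquad 0\le\sigma\le M,\qquad -a\le\mu\le b.
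\]
These sets are weakly compact, so the minimax theorem provides a saddle point. There, $\gamma$ is a Fermi sea in the potential created by $\sigma$ and the nuclei. Since the potential of $\sigma$ is nonnegative, the density of $\gamma$ obeys a bound which \emph{does not depend on $M$}. For $M$ large, this density is thus an admissible input, and completing a square shows that it equals $\sigma$. The same square shows that $\gamma$ is a ground state and characterizes all the others. No minimizing sequence, Lieb--Thirring inequality, non-commutative $L^p$ space or unbounded potential is needed.

\medskip

Several ingredients come from earlier work. The use of an input density is due to Harris~\cite{Har85} and to Foulkes and Haydock~\cite{FH89}. Variational principles in the potential were developed for Schr\"odinger--Poisson systems on bounded domains by Nier~\cite{Nie93} and by Markowich, Rein and Wolansky~\cite{MRW02}. Our Lagrangian and identity~\eqref{eq:square} are the zero-temperature analogues of those in~\cite[Section~4]{MRW02}; see also~\cite{WBBO16} for the exchange of infimum and supremum in Kohn--Sham theory. The heat kernel bound on a Fermi sea, its combination with the sign of the interaction, and the description of the minimizers of the linear problem are in~\cite{CLL13,CGP26}. We reprove them in the easy case of bounded potentials. Truncating a problem and then showing that the truncation is inactive is a classical device for elliptic equations. Our contribution is to apply it to the dual variables of this model, where it gives existence, boundedness and self-consistency in one step.

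\medskip

Section~\ref{sec:geometry} fixes the notation. Section~\ref{sec:electrostatics} contains the two facts we need about electrostatics. There, H\"older's inequality for a heat kernel replaces the Stampacchia iteration and the Bessel function estimates of~\cite{CGP26}. The theorem is stated and proved in Section~\ref{sec:rHF}. We take definitions from~\cite{CGP26}, but no result. Besides elementary spectral theory, we use textbook properties of heat semigroups~\cite{Dav89} and Sion's minimax theorem~\cite{Sio58}. The complementary result of~\cite[Section~5]{CGP26} on a non-convex periodic model is not considered here.

\section{Geometry of the system and stationary functions}
\label{sec:geometry}

The electrons live in the slab $S_L:=\R^2\times I_L$, where $I_L:=(-L/2,L/2)$, whose points are written $(x,z)$. The two layers have incommensurate lattices $\Lat_1,\Lat_2\subset\R^2$, with dual lattices $\Lat_1^*,\Lat_2^*$. Translations act on the {\bf configuration space} $\Omega:=(\R^2/\Lat_1)\times(\R^2/\Lat_2)$ by the measure-preserving maps $\alpha_x(\omega_1,\omega_2):=(\omega_1-x,\omega_2-x)$. We set
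\[
X:=\Omega\times I_L,\qquad \rd\nu:=|\Omega|^{-1}\rd\omega\,\rd z,\qquad \langle f,g\rangle:=\int_X fg\,\rd\nu .
\]
A function $f$ on $X$ is the {\bf generating function} of the {\bf stationary function}
\[
f_\omega(x,z):=f(\alpha_x\omega,z).
\]
By Fubini's theorem, a bound satisfied a.e.\ by $f$ is satisfied a.e.\ by $f_\omega$, for almost every $\omega$. Charges and potentials are real-valued.

\medskip

Let $Y$ be a fundamental parallelogram of $\Lat_1$. For $1\le p\le\infty$, the space $L^{\infty,p}$ is defined by the norm
\[
\|f\|_{L^{\infty,p}}:=\esssup_{s\in\R^2/\Lat_2}\ \big\|(y,z)\mapsto f(y,y+s,z)\big\|_{L^p(Y\times I_L)} .
\]
These spaces decrease with $p$, and $L^\infty(X)\subset L^{\infty,p}\subset L^1(X)$. Given $\omega$, with $\omega_1$ represented in $Y$, the cells $Y_\ell:=\omega_1-\ell-Y$, $\ell\in\Lat_1$, tile the plane. For $x=\omega_1-\ell-y$ we have $\alpha_x\omega=(y,y+\omega_2-\omega_1+\ell)$. Hence, for almost every $\omega$,
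\begin{equation}\label{eq:cells}
\forall\ell\in\Lat_1,\qquad \|f_\omega\|_{L^p(Y_\ell\times I_L)}\le\|f\|_{L^{\infty,p}} .
\end{equation}

\section{Electrostatics between the electrodes}
\label{sec:electrostatics}

The insulator is described by a measurable permittivity $1\le\epsilon(z)\le\epsilon_{\rm r}$. A charge $f$ in the slab creates a potential $V_f$ which solves $-{\rm div}(\epsilon\nabla V_f)=4\pi f$ and vanishes at $z=\pm L/2$. A voltage $v_0\in\R$ between the electrodes adds the bounded potential $v_0g_0$, where
\[
g_0(z):=\Big(\int_{I_L}\epsilon^{-1}\Big)^{-1}\int_{-L/2}^z\epsilon^{-1}-\frac12 .
\]

\subsection{Heat kernel representation of the Green's function}

Let $B=-\epsilon^{-1}\partial_z\epsilon\,\partial_z$ be the self-adjoint operator on $L^2_\epsilon:=L^2(I_L,\epsilon\,\rd z)$ associated with the form $\int\epsilon|u'|^2$ on $H^1_0(I_L)$. Let $(u_k)_{k\ge1}$ be an orthonormal basis of real eigenfunctions, with eigenvalues $\beta_1\le\beta_2\le\cdots$. The min-max principle gives $\beta_k\ge\pi^2k^2/(\epsilon_{\rm r}L^2)$. For $u\in H^1_0(I_L)$, integrating $(|u|^2)'$ gives
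\begin{equation}\label{eq:agmon}
\|u\|_\infty^2\le2\,\|u\|_{L^2_\epsilon}\|B^{1/2}u\|_{L^2_\epsilon},\qquad\text{and in particular}\qquad\|u_k\|_\infty^2\le2\beta_k^{1/2}.
\end{equation}
The kernel $q_t(z,z'):=\sum_k\re^{-t\beta_k}u_k(z)u_k(z')$ of $\re^{-tB}$ with respect to $\epsilon\,\rd z$ is thus continuous. It satisfies
\begin{equation}\label{eq:q}
\int_{I_L}q_t(z,z')\,\rd z'\le1,\qquad 0\le q_t(z,z')\le2\,t^{-1/2}\re^{-t\beta_1/2}.
\end{equation}
Indeed, the form of $B$ does not increase under $u\mapsto|u|$ or $u\mapsto\min(u_+,1)$. By the Beurling--Deny criteria~\cite[Section~1.3]{Dav89}, $\re^{-tB}$ preserves positivity and is a contraction of $L^\infty$. As $\epsilon\ge1$, this gives the first two inequalities. For the last one, we use the semigroup law, the Cauchy--Schwarz inequality and~\eqref{eq:agmon}:
\[
q_t(z,z')\le\|\re^{-tB/2}\|^2_{L^2_\epsilon\to L^\infty}\le2\,\|\re^{-tB/2}\|\,\|B^{1/2}\re^{-tB/2}\|\le2\,\re^{-t\beta_1/2}\,t^{-1/2}.
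\]

Since $-{\rm div}(\epsilon\nabla\cdot)=\epsilon\,(-\Delta_x+B)$, the {\bf Green's function} of the slab is $\cG(x-x';z,z')$, with
\begin{equation}\label{eq:green}
\cG(x;z,z')=4\pi\int_0^\infty h_t(x)\,q_t(z,z')\,\rd t,\qquad h_t(x):=\frac{\re^{-|x|^2/4t}}{4\pi t}.
\end{equation}
(Integrating term by term gives the Bessel series of~\cite[Section~3.3]{CGP26}.) It is nonnegative, even in $x$, and symmetric in $(z,z')$.

\subsection{Potential of a stationary charge}

The potential $V_{f_\omega}$ of a stationary charge is defined by integrating $f_\omega$ against the Green's function. It is stationary, with generating function
\[
\cV_f(\omega,z):=\int_{S_L}\cG(x';z,z')\,f(\alpha_{x'}\omega,z')\,\rd x'\rd z' .
\]

\begin{lemma}\label{lem:potential}
Let $\frac32<p\le\infty$. The map $f\mapsto\cV_f$ preserves positivity, and is bounded from $L^{\infty,p}$ to $L^\infty(X)$ and from $L^1(X)$ to itself. Moreover, $\langle\cV_f,g\rangle=\langle f,\cV_g\rangle$ for $f\in L^\infty(X)$ and $g\in L^1(X)$.
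\end{lemma}

\begin{proof}
Positivity is preserved because $\cG\ge0$. We may assume that $f,g\ge0$ and $p<\infty$. Let $d$ be the diameter of $Y$. Then
\[
\sum_{\ell\in\Lat_1}\sup_{Y_\ell}h_t\le\frac1{4\pi t\,|Y|}\int_{\R^2}\re^{-(|x|-d)_+^2/4t}\,\rd x\le C(1+t^{-1}).
\]
By~\eqref{eq:q}, the measure $h_t(x')q_t(z,z')\,\rd x'\rd z'$ has mass at most $1$. H\"older's inequality, followed by~\eqref{eq:q} and~\eqref{eq:cells}, gives for almost every $\omega$
\[
\Big(\int_{S_L}h_t\,q_t(z,\cdot)\,f_\omega\Big)^p\le\int_{S_L}h_t\,q_t(z,\cdot)\,f_\omega^p\le C\,t^{-1/2}(1+t^{-1})\,\re^{-t\beta_1/2}\,\|f\|_{L^{\infty,p}}^p .
\]
The $p$-th root of the right-hand side is integrable on $(0,\infty)$, because $\frac3{2p}<1$. This proves the first bound. The identity $\langle\cV_f,g\rangle=\langle f,\cV_g\rangle$ follows from Tonelli's theorem, the symmetries of $\cG$ and the invariance of $\rd\omega$. Taking $f=1$ gives the bound on $L^1(X)$.
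\end{proof}

\subsection{Hartree energy per unit area}

For $n=(G_1,G_2,k)\in\Lat_1^*\times\Lat_2^*\times\N^*$, set
\[
\varphi_n(\omega,z):=\re^{\ri(G_1\cdot\omega_1+G_2\cdot\omega_2)}u_k(z),\qquad\kappa_n:=|G_1+G_2|^2+\beta_k .
\]
The $\varphi_n$ form an orthonormal basis of $L^2(X,\epsilon\,\rd\nu)$, and~\eqref{eq:green} gives
\begin{equation}\label{eq:eigen}
\cV_{\epsilon\varphi_n}=4\pi\int_0^\infty\re^{-t\kappa_n}\varphi_n\,\rd t=\frac{4\pi}{\kappa_n}\varphi_n .
\end{equation}
The {\bf Hartree energy per unit area} of $f\in L^1(X)$, written $\cD_{\rm erg}(f,f)$ in~\cite{CGP26}, is
\begin{equation}\label{eq:D}
\cD(f):=4\pi\sum_n\frac{|\widehat f_n|^2}{\kappa_n}\in[0,+\infty],\qquad\widehat f_n:=\langle\overline{\varphi_n},f\rangle .
\end{equation}

\begin{lemma}\label{lem:hartree}
Let $f\in L^{\infty,p}$ with $p>\frac32$, and let $g\in L^1(X)$. Then $\cD(f)<\infty$ and
\begin{equation}\label{eq:expand}
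\cD(f+g)=\cD(f)+2\langle\cV_f,g\rangle+\cD(g),
\end{equation}
where both sides may be $+\infty$. In addition, $\cD(g)=0$ only if $g=0$.
\end{lemma}

\begin{proof}
Since $g$ need not be in $L^2$, we use Parseval's formula with a damping factor. Let $\Delta_\Omega$ be the Laplacian of the four-dimensional torus. For $s>0$, the operator $R_s:=\re^{s\Delta_\Omega}\otimes\re^{-sB}$ is a contraction of $L^\infty(X)$. It multiplies $\varphi_n$ by $\re^{-s\theta_n}$, where $\theta_n:=|G_1|^2+|G_2|^2+\beta_k$. Let $\phi=\sum_nc_n\varphi_n$ be a bounded function. The series of $R_s\phi$ converges uniformly, by~\eqref{eq:agmon}. As $s\to0$, $R_s\phi$ stays bounded and tends to $\phi$ in $L^2$, hence weakly-$*$ in $L^\infty$. Therefore
\[
\langle\phi,g\rangle=\lim_{s\to0}\sum_n\re^{-s\theta_n}c_n\overline{\widehat g_n}.
\]
If $\cD(g)=0$, this vanishes for every $\phi$, so $g=0$. For $\phi=\cV_f$, Lemma~\ref{lem:potential} and~\eqref{eq:eigen} give $c_n=\langle\epsilon\overline{\varphi_n},\cV_f\rangle=4\pi\widehat f_n/\kappa_n$. Taking $g=f$, we find $\cD(f)=\langle\cV_f,f\rangle<\infty$ by monotone convergence. Finally, we expand the square in the finite quantity $4\pi\sum_n\re^{-s\theta_n}\kappa_n^{-1}|\widehat f_n+\widehat g_n|^2$ and let $s\to0$. This gives~\eqref{eq:expand}.
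\end{proof}

\section{Reduced Hartree--Fock ground states}
\label{sec:rHF}

\subsection{Stationary operators, trace and density}

We recall the standard framework~\cite{BES94,CLL13,CGP26}. Let $\cH:=L^2(\Omega,|\Omega|^{-1}\rd\omega;L^2(S_L))$, and let $U_x\psi:=\psi(\cdot-x,\cdot)$ be the translations on $L^2(S_L)$. The algebra $\cA$ of {\bf stationary operators} consists of the bounded operators $A=\int^\oplus_\Omega A_\omega$ on $\cH$ such that $U_xA_\omega U_x^*=A_{\alpha_{-x}\omega}$ a.e., for every $x$. It is the commutant of the multiplications by $L^\infty(\Omega)$ and of the unitaries $(\Psi_\omega)\mapsto(U_x\Psi_{\alpha_x\omega})$, hence a von Neumann algebra. In particular, the convex set
\[
\cP:=\{\gamma\in\cA:\ 0\le\gamma=\gamma^*\le1\}
\]
is compact in the weak operator topology, with which we equip it. We identify $\phi\in L^\infty(X)$ with the element of $\cA$ whose fibers are the multiplications by $\phi_\omega$.

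\medskip

Let $Q:=[0,1)^2\times I_L$, and let $(e_j)$ be an orthonormal basis of $L^2(Q)$, viewed as vectors of $\cH$ independent of $\omega$. The {\bf trace per unit area} of $0\le A\in\cA$ is
\[
\tau(A):=\fint_\Omega\Tr(\1_QA_\omega\1_Q)\,\rd\omega=\sum_j(e_j,Ae_j)_\cH\in[0,+\infty].
\]
For any $A\in\cA$, stationarity gives, in terms of Hilbert--Schmidt norms,
\begin{equation}\label{eq:cyclic}
\tau(A^*A)=\sum_{\ell\in\Z^2}\fint_\Omega\|\1_{Q+\ell}A_\omega\1_Q\|_{\rm HS}^2=\sum_{\ell\in\Z^2}\fint_\Omega\|\1_QA_\omega\1_{Q-\ell}\|_{\rm HS}^2=\tau(AA^*).
\end{equation}
If this quantity vanishes, then $A\1_Q=0$, and so $A=0$ by stationarity.

\medskip

For $0\le A\in\cA$, the {\bf density} of $A_\omega$ is $\rho_{A_\omega}:=\sum_j|A_\omega^{1/2}\psi_j|^2$, where $(\psi_j)$ is an orthonormal basis of $L^2(S_L)$. It is characterized by $\Tr(\eta A_\omega\eta)=\int\eta^2\rho_{A_\omega}$ for all bounded real functions $\eta$. It is therefore nondecreasing in $A$ and stationary. We denote its generating function by $\varrho_A$. By definition of $\tau$,
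\begin{equation}\label{eq:density}
\tau(\phi^{1/2}A\phi^{1/2})=\langle\phi,\varrho_A\rangle\quad\text{for }0\le\phi\in L^\infty(X),\qquad\text{and}\qquad\tau(A)=\langle1,\varrho_A\rangle .
\end{equation}

\subsection{Kinetic energy and admissible states}

Let $K\ge0$ be a self-adjoint operator on $\cH$ affiliated with $\cA$, that is, whose bounded functions belong to $\cA$. Set $K_N:=\min(K,N)$. For $\gamma\in\cP$, we define
\begin{equation}\label{eq:pairing}
\tau(K\gamma):=\sum_j\|K^{1/2}\gamma^{1/2}e_j\|_\cH^2=\sup_N\tau(\gamma^{1/2}K_N\gamma^{1/2})=\sup_N\sum_j(K_N^{1/2}e_j,\gamma K_N^{1/2}e_j)_\cH .
\end{equation}
Here $\|K^{1/2}\Psi\|=+\infty$ outside the form domain, and the two equalities follow from monotone convergence and~\eqref{eq:cyclic}. Each of the three expressions gives one property.
\begin{enumerate}
\item[(a)] $\tau(K\gamma)$ is additive and nondecreasing in the quadratic form of $K$.
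\item[(b)] $\tau(K\gamma)=0$ if and only if $\Ran\gamma\subset\Ker K$.
\item[(c)] $\gamma\mapsto\tau(K\gamma)$ is a supremum of continuous affine functions on $\cP$, so it is convex and lower semicontinuous. If $K$ is bounded, it equals $\tau(K^{1/2}\gamma K^{1/2})$.
\end{enumerate}

Let $T:=-\frac12\Delta_0$, where $\Delta_0$ is the Dirichlet Laplacian of $S_L$, acting in each fiber. It commutes with the $U_x$, so it is affiliated with $\cA$. The {\bf kinetic energy per unit area} of $\gamma$ is $\tau(T\gamma)$, also written $\frac12\tau(\sqrt{-\Delta_0}\,\gamma\sqrt{-\Delta_0})$. The set of admissible density matrices is
\[
\cK:=\{\gamma\in\cP:\ \tau(\gamma)<\infty,\ \tau(T\gamma)<\infty\}.
\]

\subsection{Electrons in a bounded potential}

In this subsection, $a,\mu\in\R$, and $W\in L^\infty(X)$ satisfies $W\ge-a$. The operator $H:=T+W$ is self-adjoint on the domain of $T$ and affiliated with $\cA$. Its fibers are $H_\omega=-\frac12\Delta_0+W_\omega$. The point of the first lemma is that only the lower bound on $W$ enters (compare~\cite[Prop.~2.11]{CLL13}).

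\begin{lemma}\label{lem:sea}
The density of $\1(H\le\mu)$ is at most $\re^{a+\mu}$. In particular, $\tau(\1(H\le\mu))<\infty$.
\end{lemma}

\begin{proof}
The Dirichlet heat kernel lies between $0$ and the heat kernel of $\R^3$~\cite[Section~2.1]{Dav89}. Trotter's product formula thus gives, for almost every $\omega$ and all $\psi\in L^2(S_L)$,
\[
|\re^{-H_\omega/2}\psi|\le\re^{a/2}\,\Gamma*|\psi|,\qquad\Gamma(y):=\pi^{-3/2}\re^{-|y|^2}.
\]
As $\|\Gamma\|_{L^2(\R^3)}\le1$, we get $\|\re^{-H_\omega/2}\psi\|_\infty\le\re^{a/2}\|\psi\|_2$. We apply this to $\psi=\sum_{j\le N}c_j\psi_j$, with $c$ in a countable dense subset of the unit sphere of $\mathbb C^N$, and find $\sum_{j\le N}|\re^{-H_\omega/2}\psi_j|^2\le\re^a$ a.e. Hence $\varrho_{\re^{-H}}\le\re^a$. We conclude with $\1(H\le\mu)\le\re^{\mu}\re^{-H}$.
\end{proof}

We now define $\cF_{W,\mu}:\cP\to\R\cup\{+\infty\}$ by
\[
\cF_{W,\mu}(\gamma):=\tau(T\gamma)+\langle W-\mu,\varrho_\gamma\rangle\quad\text{if }\gamma\in\cK,\qquad\cF_{W,\mu}(\gamma):=+\infty\quad\text{otherwise}.
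\]
A single identity gives both its semicontinuity and its minimizers.

\begin{lemma}\label{lem:aufbau}
The function $\cF_{W,\mu}$ is convex and lower semicontinuous on $\cP$. Its minimum is finite, and its minimizers are the $\gamma\in\cP$ such that $\1(H<\mu)\le\gamma\le\1(H\le\mu)$.
\end{lemma}

\begin{proof}
Let $K_\pm:=(H-\mu)_\pm\ge0$ be the positive and negative parts of $H-\mu$. The operator $K_-$ is at most a multiple of $\1(H\le\mu)$, so $\tau(K_-)<\infty$ by Lemma~\ref{lem:sea}. We claim that
\begin{equation}\label{eq:aufbau}
\forall\gamma\in\cP,\qquad\cF_{W,\mu}(\gamma)+\tau(K_-)=\tau(K_+\gamma)+\tau\big(K_-(1-\gamma)\big).
\end{equation}
Suppose that $\tau(\gamma)<\infty$. We apply (a) to the identity of nonnegative forms
\[
T+(W-\mu)_++K_-=K_++(W-\mu)_- .
\]
The three bounded operators give finite terms. By (c) and~\eqref{eq:density}, we obtain $\cF_{W,\mu}(\gamma)+\tau(K_-\gamma)=\tau(K_+\gamma)$, and adding $\tau(K_-(1-\gamma))$ gives~\eqref{eq:aufbau}. If $\tau(\gamma)=\infty$, the inequality $1\le K_++\1(H\le\mu+1)$ and Lemma~\ref{lem:sea} show that $\tau(K_+\gamma)=\infty$, so both sides of~\eqref{eq:aufbau} are infinite.

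The right-hand side of~\eqref{eq:aufbau} is nonnegative, and by (c) it is convex and lower semicontinuous. By (b), it vanishes exactly when $\gamma\le\1(H\le\mu)$ and $1-\gamma\le\1(H\ge\mu)$, which holds for instance for $\gamma=\1(H<\mu)$.
\end{proof}

\subsection{The nonlinear problem}

Let $\fm$ be the generating function of the nuclear charge. The rHF energy per unit area of $\gamma\in\cK$ is
\[
\boxed{\ \cE(\gamma):=\tau(T\gamma)+\frac12\cD(\varrho_\gamma-\fm)+v_0\langle g_0,\varrho_\gamma\rangle\ \in\R\cup\{+\infty\}.\ }
\]
The following is the main theorem of~\cite[Section~4.4]{CGP26}.

\begin{theorem}[Canc\`es, Gontier, Perrin-Roussel]\label{th:main}
Assume that $\fm\in L^{\infty,p}$ for some $\frac32<p\le\infty$, and fix $v_0\in\R$ and $\lambda>0$. Then $\cE$ attains a finite minimum on $\{\gamma\in\cK:\tau(\gamma)=\lambda\}$. All minimizers have the same density $\varrho_*$, and both $\varrho_*$ and $\cV_{\varrho_*-\fm}$ belong to $L^\infty(X)$. There is a Fermi level $\varepsilon_F\in\R$ such that every minimizer $\gamma$ satisfies, for almost every $\omega$,
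\begin{equation}\label{eq:scf}
\gamma_\omega=\1(H_{*,\omega}<\varepsilon_F)+\delta_\omega,\qquad0\le\delta_\omega\le\1(H_{*,\omega}=\varepsilon_F),
\end{equation}
where $H_{*,\omega}:=-\frac12\Delta_0+V_{(\varrho_*-\fm)_\omega}+v_0g_0$ and $V_{(\varrho_*-\fm)_\omega}\in L^\infty(S_L)$.
\end{theorem}

We use the minimax theorem in the following form~\cite[Theorem~3.4]{Sio58}.

\begin{sion}
Let $P$ and $C$ be nonempty compact convex subsets of Hausdorff topological vector spaces. Let $F:P\times C\to\R$ be quasi-convex and lower semicontinuous in its first variable, and quasi-concave and upper semicontinuous in its second. Then $\min_P\max_CF=\max_C\min_PF$. Equivalently, $F$ has a saddle point.
\end{sion}

The value $+\infty$ may be allowed, since replacing $F$ by $\arctan F$ changes neither the hypotheses nor the saddle points.

\begin{proof}[Proof of Theorem~\ref{th:main}]
The argument has five steps.

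\medskip

\noindent\underline{Step 1: The Lagrangian.}
For $0\le\sigma\in L^\infty(X)$, set $W_\sigma:=\cV_{\sigma-\fm}+v_0g_0$. By Lemma~\ref{lem:potential}, this potential is bounded and $\cV_\sigma\ge0$. Hence
\begin{equation}\label{eq:lower}
W_\sigma\ge1-a,\qquad\text{where } a:=1+\|v_0g_0-\cV_\fm\|_\infty\text{ does not depend on }\sigma .
\end{equation}
For $\gamma\in\cP$ and $\mu\in\R$, we define
\[
\cL(\gamma;\sigma,\mu):=\cF_{W_\sigma,\mu}(\gamma)+\mu\lambda+\frac12\cD(\fm)-\frac12\cD(\sigma).
\]
Let $\gamma\in\cK$. We apply~\eqref{eq:expand} with $f=\sigma-\fm$, first to $g=\varrho_\gamma-\sigma$ and then to $g=-\sigma$. All terms of the second identity are finite, and subtracting it from the first gives
\[
\cD(\varrho_\gamma-\fm)-\cD(\fm)=2\langle\cV_{\sigma-\fm},\varrho_\gamma\rangle+\cD(\varrho_\gamma-\sigma)-\cD(\sigma).
\]
In other words,
\begin{equation}\label{eq:square}
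\forall\gamma\in\cK,\qquad\cE(\gamma)+\mu\big(\lambda-\tau(\gamma)\big)=\cL(\gamma;\sigma,\mu)+\frac12\cD(\varrho_\gamma-\sigma).
\end{equation}

\medskip

\noindent\underline{Step 2: A saddle point in a box.}
To choose the box, we use the trial state
\[
\gamma_0:=\1\big(-\Delta_x\le4\pi(\lambda+1)\big)\otimes|\chi\rangle\langle\chi|,\qquad\chi(z):=\sqrt{2/L}\,\cos(\pi z/L).
\]
Its density is the bounded function $(\lambda+1)\chi^2$, and $T$ is bounded on its range. So $\gamma_0\in\cK$, $\tau(\gamma_0)=\lambda+1$, and $\cE(\gamma_0)$ is finite by Lemma~\ref{lem:hartree}. We set
\[
b:=|\cE(\gamma_0)|+a\lambda+1,\qquad M:=\re^{a+b},\qquad\cC:=\{\sigma\in L^\infty(X):0\le\sigma\le M\}\times[-a,b].
\]
The set $\cC$ is convex and weakly-$*$ compact.

By Lemma~\ref{lem:aufbau}, $\cL$ is convex and lower semicontinuous in $\gamma\in\cP$. It is also concave and upper semicontinuous in $(\sigma,\mu)\in\cC$. Indeed, for $\gamma\notin\cK$ it is identically $+\infty$. For $\gamma\in\cK$, Lemma~\ref{lem:potential} shows that it equals a constant plus
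\begin{equation}\label{eq:dual}
\langle\sigma,\cV_{\varrho_\gamma}\rangle+\mu\big(\lambda-\tau(\gamma)\big)-\frac12\cD(\sigma),\qquad\text{with }\cV_{\varrho_\gamma}\in L^1(X),
\end{equation}
and by~\eqref{eq:D}, $\cD$ is a sum of nonnegative, convex, weakly-$*$ continuous functions. Sion's theorem gives $\gamma_*\in\cP$ and $(\sigma_*,\mu_*)\in\cC$ such that
\begin{equation}\label{eq:saddle}
\forall\gamma\in\cP,\quad\forall(\sigma,\mu)\in\cC,\qquad\cL(\gamma_*;\sigma,\mu)\le\cL(\gamma_*;\sigma_*,\mu_*)\le\cL(\gamma;\sigma_*,\mu_*).
\end{equation}

\medskip

\noindent\underline{Step 3: The saddle point is self-consistent.}
Write $H_*:=T+W_{\sigma_*}$, $\cF_*:=\cF_{W_{\sigma_*},\mu_*}$ and $\varrho_*:=\varrho_{\gamma_*}$. The second inequality in~\eqref{eq:saddle} says that $\gamma_*$ minimizes $\cF_*$. By Lemma~\ref{lem:aufbau}, $\gamma_*\in\cK$ and $\gamma_*\le\1(H_*\le\mu_*)$. Lemma~\ref{lem:sea} and~\eqref{eq:lower} then give
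\[
0\le\varrho_*\le\re^{a+\mu_*}\le M .
\]
Thus $(\varrho_*,\mu_*)\in\cC$. The left-hand side of~\eqref{eq:square} does not depend on $\sigma$, so the first inequality in~\eqref{eq:saddle} yields
\[
\frac12\cD(\varrho_*-\sigma_*)=\cL(\gamma_*;\varrho_*,\mu_*)-\cL(\gamma_*;\sigma_*,\mu_*)\le0 .
\]
By Lemma~\ref{lem:hartree}, $\sigma_*=\varrho_*$.

\medskip

\noindent\underline{Step 4: The saddle point has the prescribed charge.}
Using successively~\eqref{eq:lower}, \eqref{eq:saddle} and~\eqref{eq:square}, we get
\[
-a\lambda\le\cL(\gamma_*;0,-a)\le\cL(\gamma_0;\sigma_*,\mu_*)\le\cE(\gamma_0)-\mu_* ,
\]
so that $\mu_*<b$. By~\eqref{eq:dual} and~\eqref{eq:saddle}, $\mu_*$ maximizes the linear function $\mu\mapsto\mu(\lambda-\tau(\gamma_*))$ on $[-a,b]$. Its slope is therefore nonpositive, that is, $\tau(\gamma_*)\ge\lambda>0$. In particular $\1(H_*\le\mu_*)\ne0$, and~\eqref{eq:lower} forces $\mu_*\ge1-a$. So $\mu_*$ is an interior point of $[-a,b]$, and the slope vanishes: $\tau(\gamma_*)=\lambda$.

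\medskip

\noindent\underline{Step 5: Conclusion.}
By~\eqref{eq:square} and Steps~3 and~4, $\cE(\gamma_*)=\cL(\gamma_*;\sigma_*,\mu_*)$, which is finite. Applying~\eqref{eq:square} again, we find that every $\gamma\in\cK$ with $\tau(\gamma)=\lambda$ satisfies
\begin{equation}\label{eq:gap}
\cE(\gamma)-\cE(\gamma_*)=\big[\cF_*(\gamma)-\cF_*(\gamma_*)\big]+\frac12\cD(\varrho_\gamma-\varrho_*).
\end{equation}
Both terms on the right are nonnegative, so $\gamma_*$ is a minimizer. If $\gamma$ is any minimizer, both terms vanish. Lemma~\ref{lem:hartree} then gives $\varrho_\gamma=\varrho_*$, and Lemma~\ref{lem:aufbau} gives
\[
\1(H_*<\mu_*)\le\gamma\le\1(H_*\le\mu_*).
\]
Since $\sigma_*=\varrho_*$, the fibers of $H_*$ are the operators $H_{*,\omega}$ of the statement. Read fiber by fiber, these inequalities are~\eqref{eq:scf}, with $\varepsilon_F:=\mu_*$. Finally, $\varrho_*\le M$, and $\cV_{\varrho_*-\fm}$ is bounded by Lemma~\ref{lem:potential}. Hence so is $V_{(\varrho_*-\fm)_\omega}$ for almost every $\omega$.
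\end{proof}

\begin{remark}[Explicit bounds]
The proof gives $1-a\le\varepsilon_F\le\cE(\gamma_0)+a\lambda$ and $\varrho_*\le\re^{a+\varepsilon_F}$. Moreover, by~\eqref{eq:gap}, the excess energy of a state of charge $\lambda$ is at least $\frac12\cD(\varrho_\gamma-\varrho_*)$. This is the analogue of the stability estimate of~\cite[Theorem~1]{MRW02}.
\end{remark}

\begin{remark}[Fixed chemical potential]
To minimize $\cE(\gamma)-\mu\tau(\gamma)$ over $\cK$ for a given $\mu\in\R$, take $\lambda=0$ in the definition of $\cL$, use the box $\cC=\{0\le\sigma\le\re^{a+\mu}\}\times\{\mu\}$, and omit the trial state and Step~4. The same conclusions follow, with $\varepsilon_F=\mu$.
\end{remark}

\section*{Use of generative AI}
The proofs and the text of this article were produced by an AI system.

\end{document}
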